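\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
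\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\begin{document}
\title{The SU(N) Casson Invariants of Singularity Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the $SU(N)$ Casson invariants, for all $N$, of every homology sphere that is the link of a complex surface singularity. The answer is a system of functional equations in the Euler characteristics of the representation varieties. It comes from a one-sided inequality for the Chern-Simons function, which makes it unnecessary to resolve the singularities of the moduli space. For Seifert fibered homology spheres we prove that the generating series of the integer valued invariants over all ranks is an algebraic function, and we study the growth of the invariants as $N\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}

This article determines the $SU(N)$ Casson invariants, for all $N$ at once, of the homology 3-spheres that are links of normal complex surface singularities. The class contains the Brieskorn spheres, all other Seifert fibered homology spheres, and many graph manifolds.

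Taubes \cite{T} identified Casson's invariant with a signed count of perturbed flat $SU(2)$ connections. In higher rank the count of irreducible connections depends on the perturbation and has to be corrected by the reducible ones. For $SU(3)$, Boden and Herald \cite{BH} found a real valued correction. Boden, Herald and Kirk \cite{BHK1} found an integer valued one, giving the invariant $\tau_{SU(3)}$, and a third is due to Cappell, Lee and Miller \cite{CLM}. Bai and Zhang \cite{BZ} showed that corrections exist for every $N$, and asked how the resulting invariants behave as $N\to\infty$.

Few values are known. Fintushel and Stern \cite{FS} treated Seifert fibered spheres for $N=2$. For $N=3$ there are computations for surgeries on $(2,q)$ torus knots \cite{BHKK}, for Brieskorn spheres \cite{BHK2}, and for certain spliced sums \cite{BHi}. We know of no published computation for $N\ge4$. The obstacle is that the moduli spaces are singular. In \cite{BHK2} only one kind of singular point occurs, and Boden, Herald and Kirk resolve it with a perturbation built for the purpose. As $N$ grows, the dimensions of the moduli spaces and the number of singularity types become unbounded.

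We do not resolve any singularities. We show that on a singularity link the Chern-Simons function $\cL$, with a suitable sign, satisfies
\begin{equation}\label{ineq}
\cL(B)-\cL(A)\ \ge\ -C\,\|F_B\|_{L^2}^2
\end{equation}
for $B$ near a flat connection $A$. Every component of the flat moduli space then behaves like a set of minima, however singular it is, and its contribution can be read off from its topology.

There are five further sections. Section \ref{s2} gives explicit weights for reducible connections in every rank. Section \ref{s3} proves \eqref{ineq} and studies rho invariants. Section \ref{s4} evaluates the perturbed count. Section \ref{s5} treats Seifert fibered spheres by means of orbifold bundles, and Section \ref{s6} contains the applications.

To state the results, let $V$ be a flat Hermitian bundle on a homology sphere $Y$, with Atiyah-Patodi-Singer invariant $\rho(V)$ and $h^i(V)=\dim_\CC H^i(Y;V)$. Put
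$$\nu(V)=\tfrac12\left(\rho(V)+h^0(V)-h^1(V)-\rk V\right).$$
A {\em normalization} is a real function $\phi$ of flat bundles that is additive under direct sums and constant under deformations. It determines the symmetric pairing
\begin{equation}\label{pairing}
n^\phi(A,B)=\nu(A^*\otimes B)-\phi(A)\rk B-\phi(B)\rk A,
\end{equation}
and Casson invariants $\la_N^\phi(Y)$ (Definition \ref{casson}). The choice $\phi=0$ is the Chern-Simons normalization used in \cite{BH,BZ}, and we write $\la_N=\la_N^0$. We set $\la_1^\phi=1$ and form the {\em Casson series}
$$Z^\phi(x)=\prod_{N\ge1}(1-x^N)^{N\la^\phi_N(Y)}.$$

Let $\ga$ run over the components of the spaces $\Hom(\pi_1Y,SU(r))/\text{conj}$, $r\ge1$. Write $r_\ga$ for the rank and $e_\ga$ for the compactly supported Euler characteristic of the irreducible part of $\ga$.

\medskip\noindent
{\bf Theorem A.} {\it Let $Y$ be a homology sphere that is the oriented link of a normal surface singularity. Then $\nu$ is a normalization, and the invariants $\tau_N=\la_N^\nu$ are integers. For every normalization $\phi$,
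\begin{equation}\label{main}
Z^\phi(x)=\prod_\ga y_\ga^{\,r_\ga e_\ga},\qquad\text{where}\qquad
y_\ga=1-x^{r_\ga}\prod_\de y_\de^{\,e_\de\, n^\phi(\ga,\de)}.
\end{equation}}

The equations on the right determine the power series $y_\ga$ recursively. The coefficient of $x^3$ recovers the main theorem of \cite{BHK2}; see Subsection \ref{examples}. For Seifert fibered spheres, all the numbers in \eqref{main} are given by finite formulas in Section \ref{s5}. The system has infinitely many unknowns when the fundamental group is infinite. Even so, we prove the following.

\medskip\noindent
{\bf Theorem B.} {\it For every Seifert fibered homology sphere, the series $\prod_N(1-x^N)^{N\tau_N}$ is algebraic over $\QQ(x)$. So is the Casson series for the normalization $\phi=\frac12(\rho-h^0)$, which has $\la_3^\phi=\tau_{SU(3)}$.}
\medskip

In particular, the sums $\sum_{j|N}j^2\tau_j$ satisfy a linear recurrence with polynomial coefficients. The last theorem addresses the question of Bai and Zhang.

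\medskip\noindent
{\bf Theorem C.} {\it Let $\Si$ be a Seifert fibered homology sphere.
\begin{enumerate}
\item[(i)] There is a constant $C$ with $|\la_N(\Si)|\le C^N$ for all $N$.
\item[(ii)] Either $\tau_N(\Si)=0$ for all large $N$, or
$$\tau_N(\Si)=\be^NN^\al\Big(\sum_j C_j\omega_j^N+o(1)\Big).$$
Here $\be>1$ is algebraic, $\al$ is rational, and the sum is finite and nonempty, with $C_j\neq0$ and distinct $\omega_j$ of modulus one.
\item[(iii)] Let $\vartheta_N$ be the contribution to $\la_N^\phi(\Si)$ of the representations sending the regular fiber to $e^{2\pi i/N}I$. It is nonnegative and independent of $\phi$, and $\sum\vartheta_Nx^N$ is algebraic. Moreover $\limsup\vartheta_N^{1/N}>1$ if and only if $\pi_1\Si$ is infinite.
\end{enumerate}}
\medskip

Here is a sketch of the proofs. The inequality \eqref{ineq} comes from the negative definiteness of the resolution graph. It is related to Sullivan's observation \cite{Su} that triple cup products vanish on a link, and in the Seifert case to the connection with two-dimensional Yang-Mills theory \cite{FuS,BW}. It implies that $\cL+M\|F\|^2$ has a local minimum along the flat connections when $M$ is large. We perturb this functional so that its critical points are exactly the perturbed flat connections. Equivariant Morse theory then turns the Casson count into an integral with respect to the Euler characteristic, and this gives Theorem A.

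On a Seifert fibered sphere, $n^\nu$ is the Atiyah-Bott index of the Yang-Mills functional plus piecewise bilinear terms. This identifies \eqref{main} with a fixed point equation involving wall-crossing transformations in the sense of Kontsevich and Soibelman \cite{KS1}. We use Hall algebra methods due to Reineke \cite{R1,R2} and Mozgovoy and Reineke \cite{MR}. The transformations turn out to be factors of an explicit birational map, which leads to Theorems B and C.

\bigskip\noindent
{\bf Notation.} We write $e(\cdot)$ for the compactly supported Euler characteristic of a semialgebraic set, and $\int\cdot\,de$ for integration with respect to it. The letter $\chi$ is reserved for holomorphic Euler characteristics. The space of conjugacy classes of irreducible $SU(N)$ representations is $R_N^*$. Since $H_1(Y)=0$, every unitary representation has determinant one. Links, and in particular Seifert fibered spheres, are oriented as boundaries of their resolutions. The invariant $\rho(V)$ is $\eta(V)-\rk V\cdot\eta(\CC)$, where $\eta(V)$ is the eta invariant of $*d_V$ on coexact 1-forms.

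\section{Casson invariants of arbitrary rank}\label{s2}

The weights in \cite{BZ} are constructed inductively and are not unique. In this section we make a choice that is polynomial in the spectral flow, as in \cite{BH}, and has a closed form.

\subsection{Weights}
Let $n=(n_{ij})$ be a real symmetric $k\times k$ matrix and let $\ep\in\{\pm1\}^k$. The equations
\begin{equation}\label{nahm}
y_i=1-\ep_ix_i\prod_jy_j^{n_{ij}}
\end{equation}
have a unique solution in power series with constant term 1. Such equations occur in \cite{Na,R2}. For $0\ne m\in\ZZ_{\ge0}^k$, define $P_m(n,\ep)$ by
$$\prod_i y_i=\prod_m(1-x^m)^{|m|P_m(n,\ep)},\qquad |m|=\textstyle\sum m_i.$$
For fixed $\ep$, it is a polynomial in $n$.

Call $(n,\ep)$ {\em effective} if the $n_{ij}$ are nonnegative integers and $\ep_i=(-1)^{n_{ii}}$. A polynomial identity in $n$ that holds for effective pairs holds for all pairs. An effective pair defines the representation
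$$V_m=\bigoplus_i\mathfrak u(m_i)^{n_{ii}}\oplus\bigoplus_{i<j}\Hom(\CC^{m_i},\CC^{m_j})^{n_{ij}}$$
of $U_m=\prod U(m_i)$. Identify $\mathfrak u(m_i)$ with the Hermitian matrices. A point of $V_m$, together with the adjoints of its components, is a representation of the quiver with $n_{ij}$ arrows from $i$ to $j$. It is an orthogonal sum of irreducible ones. Let $V_m^*$ be the set of irreducible points, which are those stabilized only by scalars.

\begin{lem}\label{weights}
If $(n,\ep)$ is effective, then $P_m(n,\ep)=e(V_m^*/U_m)$. For all $(n,\ep)$ we have $y_i=\prod_m(1-x^m)^{m_iP_m(n,\ep)}$.
\end{lem}

\begin{proof}
We may assume that $(n,\ep)$ is effective. Let $c_m$ be the Euler characteristic of the space of pairs consisting of a point of $V_m$ and a cyclic vector $v\in\CC^{m_i}$, modulo $U_m$. We compute $\sum c_mx^m$ in two ways.

Let $E$ be irreducible of dimension vector $m$. Up to $U(d)$, a cyclic vector in $E\otimes\CC^d$ is a positive semidefinite form of rank $d$ on $\CC^{m_i}$. The space of these has Euler characteristic $(-1)^d\binom{m_i}{d}$. A vector in a general representation is cyclic exactly when each isotypic component is. Hence
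$$\sum c_mx^m=\prod_m(1-x^m)^{m_i\,e(V_m^*/U_m)}.$$

The second count is a unitary version of Reineke's cell decomposition \cite{R0}. Order the paths starting at $i$ by length and then lexicographically. Retain a path $p$ if $pv$ is not in the span of the earlier vectors. The retained paths form a rooted subtree $S$ of the tree of all paths. The Gram-Schmidt process gives an orthonormal basis $(v_p)_{p\in S}$, in which $v$ is a positive multiple of the first vector. The pairs with tree $S$ are characterized by the following conditions, for arrows $\al$ and $p,p'\in S$:
$$\langle\al v_p,v_{p'}\rangle=0\ \text{ if }p'>\al p,\qquad \langle\al v_p,v_{p'}\rangle>0\ \text{ if }p'=\al p.$$
Only entries with $p'>p$ are constrained, so no entry is constrained together with its adjoint entry. The stratum is therefore the product of $\RR_{>0}^{|m|}$, a real vector space of dimension $\sum n_{jj}m_j$, and a complex vector space. Its Euler characteristic is $\prod(-\ep_j)^{m_j}$. Removing the root shows that the generating series of trees with these signs satisfy \eqref{nahm}. Thus $\sum c_mx^m=y_i$, and both assertions follow.
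\end{proof}

A {\em datum} for $U_m$ is a triple $\xi=(\ep_0,n,\ep)$ with $\ep_0=\pm1$. Its {\em weight} is
$$w(U_m,\xi)=\ep_0P_m(n,\ep).$$
Data are added by adding the matrices and multiplying the signs. A virtual representation with integer multiplicities $n_0,n_{ii},n_{ij}$ of $\RR$, $\mathfrak u(m_i)$, $\Hom(\CC^{m_i},\CC^{m_j})$ defines the datum with $\ep_0=(-1)^{n_0}$ and $\ep_i=(-1)^{n_{ii}}$. The coincidence $\mathfrak u(1)=\RR$ does no harm: by Lemma \ref{weights}, if $m_i=1$ then $P_m$ is independent of $n_{ii}$ and proportional to $\ep_i$.

Decompositions $\CC^{m_i}=\bigoplus_j(\CC^{m'_j})^{d_{ij}}$ define a subgroup $U_{m'}\subset U_m$. We restrict data to it by $n'=d^Tnd$ and $\ep'_j=\prod_i\ep_i^{d_{ij}}$. This extends the restriction of representations.

\begin{lem}\label{additive}
Let $V$ be an actual representation of $U_m$ of the above form. For every datum $\xi$,
$$w(U_m,V+\xi)=\int_{V/U_m}w(\operatorname{Stab}(v),\xi)\,de.$$
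\end{lem}

\begin{proof}
Both sides are polynomial in the matrix of $\xi$, so we may take $\xi$ to be a representation $V'$. By Lemma \ref{weights}, the identity is then Fubini's theorem for the map $(V\oplus V')^*/U_m\to V/U_m$.
\end{proof}

\begin{lem}\label{integrate}
Let $I_\ga$ be semialgebraic sets with $e(I_\ga)=e_\ga$, to which are assigned ranks $r_\ga\ge1$, finitely many of each rank. Let $n(\ga,\de)$ be symmetric, and regard it as a function of pairs of points of $\coprod I_\ga$. Let $\la_N$ be the integral of $P_m\big((n(A_i,A_j)),+\big)$ over the space of formal sums $\sum m_iA_i$ of distinct points with total rank $N$. Then $\prod(1-x^N)^{N\la_N}$ is given by \eqref{main}, with $n$ in place of $n^\phi$.
\end{lem}

\begin{proof}
The space of $j$ distinct ordered points of $I_\ga$ has Euler characteristic $e_\ga(e_\ga-1)\cdots(e_\ga-j+1)$, and permutations act freely on it. So each coefficient on either side is a polynomial in the $e_\ga$, and we may assume that every $I_\ga$ is finite. Apply Lemma \ref{weights} with one index for each point and $x_i=x^{r_i}$. The series $y_i$ depends only on the set $I_\ga$ containing $i$, and $\prod y_i^{r_i}=\prod(1-x^N)^{N\la_N}$.
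\end{proof}

\subsection{The invariants}
Let $Y$ be a homology sphere with a Riemannian metric. Fix a positive definite invariant inner product on $su(N)$. We normalize the Chern-Simons function by
\begin{equation}\label{cs}
\cL(B+a)-\cL(B)=-\int_Y\big\langle a\wedge\big(F_B+\tfrac12d_Ba+\tfrac16[a\wedge a]\big)\big\rangle.
\end{equation}
For a holonomy perturbation $h$ \cite{T,BH,BZ}, put $\cL_h=\cL+h$. Its Hessian is $K_{B,h}=-*d_B+\Hess h(B)$. The extended Hessian on 0-forms and 1-forms is
$$D_{B,h}(\psi,a)=(d_B^*a,\ d_B\psi+K_{B,h}a).$$
Call $h$ {\em nondegenerate} if $K_{B,h}$ is injective on $\ker d_B^*$ at every critical point $B$. Generic perturbations are nondegenerate \cite{BZ}.

Let $h$ be small and nondegenerate. Decompose a critical point into distinct irreducibles, $B=\bigoplus B_i\otimes\CC^{m_i}$, so that its stabilizer is $SU(N)\cap U_m$. By compactness and the slice theorem, $B$ is close to a flat connection $\widehat B=\bigoplus\widehat B_i\otimes\CC^{m_i}$. The $\widehat B_i$ need not be irreducible. The relative Morse index of $B$ is the virtual representation
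$$\si(B)=-SF(\widehat B,B)+H^0_B-H^0_{\widehat B}$$
of $U_m$. Here $H^0$ is the Lie algebra of the stabilizer, and $SF$ is the equivariant spectral flow from $D_{\widehat B,0}$ to $D_{B,h}$ in the $(-\varepsilon,-\varepsilon)$ convention.

By the index theorem \cite{APS}, the number $n^\nu(A,A)$ defined by \eqref{pairing} is an integer for every flat $A$. Put $\ep(A)=(-1)^{n^\nu(A,A)}$, and let $\xi^\phi(\widehat B)$ be the datum
$$\big(+,\ (n^\phi(\widehat B_i,\widehat B_j)),\ (\ep(\widehat B_i))\big).$$

\begin{defn}\label{casson}
Summing over the gauge orbits of critical points of $\cL_h$, set
$$\la_N^\phi(Y)=\sum_{[B]}w\big(U_m,\ \si(B)+\xi^\phi(\widehat B)\big).$$
\end{defn}

An irreducible $B$ has weight $(-1)^{SF(\theta,B)+N-1}$, where $\theta$ is the trivial connection. Lemma \ref{additive} is the identity required by the bifurcations studied in \cite{BZ}, so $\la_N$ is a Casson invariant of the kind constructed there. We will not need this. For singularity links, independence of $h$ and of the metric is part of Theorem A.

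\begin{remark}\label{sign}
Up to sign, $\la_2$ is twice Casson's invariant. Since $P_{(1,1)}=-\ep_1\ep_2n_{12}$, the reducible terms in $\la_3$ are the correction of \cite{BH}, up to a multiple of $\la_2$. One sign needs care. In the $(-\varepsilon,-\varepsilon)$ convention, invariance under the bifurcation $t|z|^2+|z|^4$ requires the $\CC^2$ spectral flow to have coefficient $-\frac12(-1)^{SF(\theta,B)}$. The formulas displayed in \cite{BHK1,BHK2} show the opposite sign, and we read the $SU(3)$ invariants with this one. The values in \cite{BHK2} are unaffected, because the correction terms there vanish.
\end{remark}

\section{Flat connections on singularity links}\label{s3}

From now on $Y$ is a homology sphere and a singularity link. The exceptional divisor of a good resolution is a tree of spheres $E_v$ with negative definite intersection matrix. We write $v\sim w$ for adjacent vertices.

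The manifold $Y$ is a union of circle bundles $M_v$ over punctured spheres. We let adjacent pieces overlap in a collar $M_v\cap M_w=T^2\times[-1,1]$ with coordinates $(\theta_v,\theta_w,s)$, where $\theta_v\in\RR/\ZZ$ runs along the fiber of $M_v$ and the end $s=-1$ faces the rest of $M_v$.

We use definiteness in the following form. If $\varphi_v$ are parallel sections of a flat orthogonal bundle over the $M_v$, not all zero, then for any signs
\begin{equation}\label{definite}
-\sum_vE_v^2|\varphi_v|^2+2\sum_{\{v\sim w\}}\pm\langle\varphi_v,\varphi_w\rangle\ \ge\ -\Big(\sum_v|\varphi_v|E_v\Big)^2>0.
\end{equation}

\subsection{A one-sided inequality}
We begin with formal deformations. Fix a flat connection $A$ and normalize $\cL(A)=0$.

\begin{lem}\label{formal}
Let $a\in t\,\Omega^1(Y;su(N))[[t]]$ satisfy $F_{A+a}=O(t^k)$. Then either $\cL(A+a)=O(t^{2k})$, or the leading coefficient of $\cL(A+a)$ is positive.
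\end{lem}

\begin{proof}
Let $i_v$ be contraction with $\partial/\partial\theta_v$ on $M_v$, and put $L_v=d_Ai_v+i_vd_A$. Call a form {\em invariant} if $L_v$ annihilates it on $M_v$ for every $v$. The invariant forms are a differential graded Lie subalgebra of $(\Omega^*(Y;su(N)),d_A)$.

The inclusion of this subalgebra is a quasi-isomorphism. To see this, expand in Fourier modes along the fibers. The operator equal to $i_vL_v^{-1}$ on the nonzero modes, and to zero on the others, is a homotopy from the identity to the projection onto $\ker L_v$. This proves the claim away from the collars. On a slightly enlarged collar both homotopies are defined. They act torus by torus and commute with $L_v$ and $L_w$. So they retract the full complex and the invariant complex onto the same complex of $T^2$-invariant forms. The Mayer-Vietoris sequence, with cutoff functions depending only on $s$, completes the argument.

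By \cite[Theorem 2.4]{GM}, a quasi-isomorphism induces a bijection on gauge classes of solutions of the Maurer-Cartan equation over $\RR[t]/t^k$. Formal gauge transformations preserve $\cL(A+a)$. By \eqref{cs}, changing $a$ by $O(t^k)$ changes $\cL(A+a)$ by $O(t^{2k})$. We may therefore assume that $a$ is invariant. The sections $\varphi_v=i_va$ then satisfy
\begin{equation}\label{parallel}
d_{A+a}\varphi_v=-i_vF_{A+a}=O(t^k).
\end{equation}

Let $\be(s)$ equal 1 for $s\le\frac12$ and 0 near $s=1$. Choose 1-forms $\eta_v$ supported in $M_v$ that are connection forms outside the collars, with $\eta_v=\be(s)d\theta_v$ and $\eta_w=\be(-s)d\theta_w$ on each collar. Then $\int\eta_v\wedge d\eta_v=-E_v^2$, and $\int\eta_v\wedge d\eta_w=\pm1$ for $v\sim w$.

Put $\psi=\sum\varphi_v\eta_v$ and $b=a-\psi$. Near each point of $Y$ there is a $v$ with $i_vb=0$ and $i_vd_Ab=L_vb=0$. Hence the Chern-Simons 3-form of $b$ vanishes identically, and $\cL(A+b)=0$. Expanding this equation about $A+a$ gives
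$$\cL(A+a)=\tfrac12\int\langle\psi\wedge d_{A+a}\psi\rangle-\int\langle\psi\wedge F_{A+a}\rangle-\tfrac16\int\langle\psi\wedge[\psi\wedge\psi]\rangle.$$
If every $\varphi_v$ is $O(t^k)$, this is $O(t^{2k})$. Otherwise write $\varphi_v=t^j\varphi_v^0+\cdots$ with $1\le j<k$ and some $\varphi^0_v\ne0$. By \eqref{parallel} the $\varphi^0_v$ are parallel. The leading term is
$$\tfrac12t^{2j}\sum_{v,w}\langle\varphi^0_v,\varphi^0_w\rangle\int\eta_v\wedge d\eta_w,$$
whose coefficient is positive by \eqref{definite}.
\end{proof}

\begin{prop}\label{onesided}
There is a constant $C$ such that \eqref{ineq} holds for all $B$ in an $L^2_1$ neighborhood of $A$.
\end{prop}

\begin{proof}
We may assume that $B=A+a$ with $d_A^*a=0$. For each small harmonic form $u$, the implicit function theorem gives a coclosed form $a(u)$ with harmonic part $u$ such that $*F_{A+a(u)}$ is orthogonal to the coexact forms. It is analytic in $u$ and has smooth Taylor coefficients. Put $g(u)=\cL(A+a(u))$ and $F(u)=F_{A+a(u)}$.

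We claim that $g\ge-C\|F\|^2$ near 0 for some $C$. If not, the semianalytic set
$$\{(u,s)\mid s>0,\ s\,g(u)+\|F(u)\|^2<0\}$$
accumulates at the origin. The curve selection lemma gives an analytic arc along which $g=-ct^m+\cdots$ with $c>0$, and $\|F\|^2=o(t^m)$. Then $F=O(t^k)$ with $2k>m$, contrary to Lemma \ref{formal}.

Write a general $a$ as $a(u)+v$ with $v$ coexact. Since $*d_A$ is invertible on coexact forms, $\|v\|_{L^2_1}\le C\|F_{A+a}\|$. It follows that $\|F(u)\|\le C\|F_{A+a}\|$. Since $v$ is orthogonal to $*F(u)$, we also have $|\cL(A+a)-g(u)|\le C\|v\|^2_{L^2_1}$. These estimates and the claim give \eqref{ineq}.
\end{proof}

\subsection{Rho invariants}
The next result extends the evenness of the spectral flow found in \cite{FS,B}.

\begin{prop}\label{rho}
The function $\nu$ is constant under deformations. For all flat bundles $A$ and $B$, the number $n^\nu(A,B)$ is an integer and $n^\nu(A,A)$ is even.
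\end{prop}

\begin{proof}
Let $V$ be a flat Hermitian bundle, and let $\mu_v$ be its holonomy around the fiber of $M_v$. We first show that the eigenvalues of $\mu_v$ are roots of unity. Let $f\colon U(1)\to\RR$ be any homomorphism of abstract groups. Then $\varphi_v=f(\mu_v)$ is a parallel Hermitian endomorphism over $M_v$. Restrict the relation $\mu_v^{E_v^2}\prod_{w\sim v}\mu_w=1$ to the $z$-eigenspace of $\mu_v$, take the determinant, apply $f$, and multiply by $f(z)$. Summing over $z$ and $v$ gives
$$\sum_vE_v^2|\varphi_v|^2+2\sum_{\{v\sim w\}}\langle\varphi_v,\varphi_w\rangle=0.$$
By \eqref{definite} every $\varphi_v$ vanishes. Since $f$ was arbitrary, the eigenvalues have finite order.

Choose $m$ with $\mu_v^m=1$ for all $v$. Let $\cX$ be the resolution, made into a complex orbifold with isotropy $\ZZ/m$ along each $E_v$. Then $V$ extends to a flat bundle on $\cX$. As $\cX$ retracts onto the divisor, its twisted Betti numbers $b_3$ and $b_4$ vanish, and $H_2(\cX;V)=\bigoplus_vH^0(M_v;V)$. The intersection form is $\sum(E_v\cdot E_w)\langle\varphi_v,\varphi_w\rangle$, which is negative definite by \eqref{definite}. The exact sequence of the pair now gives $H^1(\cX;V)=H^1(Y;V)$. So the twisted Euler characteristic and signature of $\cX$ add up to $h^0(V)-h^1(V)$.

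Let $T(V)$ be the contribution of the singular strata of $\cX$ to Kawasaki's Riemann-Roch formula \cite{Ka} for the virtual bundle $V-\rk V$. On a complex surface, the symbol of the complex $\Omega^0\to\Omega^1\to\Omega^+$ is the sum of the Dolbeault symbol and its conjugate. Hence the singular terms in half the sum of the Gauss-Bonnet and signature formulas for $V-\rk V$ amount to $T(V)+T(V^*)$. The integrals over $\cX$ vanish because $V$ is flat, and the boundary term \cite{APS} is $-\frac12\rho(V)$. Therefore
\begin{equation}\label{nuT}
\nu(V)=T(V)+T(V^*).
\end{equation}
The right side depends only on the joint eigenvalues of the pairs $\mu_v,\mu_w$ with $v=w$ or $v\sim w$. These are roots of unity, so they do not move under deformations.

Finally, put $U=(A-\rk A)^*\otimes(B-\rk B)$, so that $n^\nu(A,B)=T(U)+T(U^*)$. The first factor of $U$ is topologically trivial on $Y$. Hence $U$ lifts to a compactly supported orbifold $K$-class on the interior of $\cX$. In Kawasaki's formula for the Dolbeault index of this class, the integral over $\cX$ vanishes, because the second factor is flat of rank zero. So $T(U)$ is an index, and thus an integer. If $A=B$, then $U^*=U$.
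\end{proof}

The proof of \eqref{nuT} applies equally to the orbifold disk bundle bounded by a Seifert fibered sphere, again with isotropy $\ZZ/m$ added along the zero section, and to the cone on the Poincar\'e sphere.

\section{Perturbations}\label{s4}

In this section we prove Theorem A. Put $G=SU(N)$, and let $\widetilde{\mathcal B}$ be the Hilbert $G$-manifold of $L^2_1$ connections modulo based gauge transformations. The flat connections form the compact set $R=\Hom(\pi_1Y,G)$. On a small neighborhood $\cU$ of $R$, we normalize $\cL$ to vanish on $R$.

We use the standard properties of holonomy perturbations \cite{T,BH}. The gradient $\nabla h$ is a smooth map from $L^2_1$ to $L^2$, and $\Hess h$ is bounded on $L^2$. For small $h$, the quantities $|h|$, $\|\nabla h\|_{L^2}$ and $\|\Hess h\|$ are uniformly small, and all critical points of $\cL_h$ lie near $R$. Moreover:
\begin{enumerate}
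\item[(P)] A sequence in $\overline\cU$ along which $\nabla\cL_h\to0$ in $L^2$ has a convergent subsequence.
\end{enumerate}
Indeed, in a Coulomb slice at a flat connection $A$, a subsequence $A+a_j$ converges in $L^4$. The equation then shows that $d_Aa_j$ converges in $L^2$.

\subsection{A functional of finite index}
By Proposition \ref{onesided} and compactness, we can choose $\cU$ and $M$ so that $\cL\ge-\frac M2\|F\|^2$ on $\cU$. Define
$$f_h=\cL_h+M\|\nabla\cL_h\|^2_{L^2}.$$
Then $f_0\ge\frac M2\|F\|^2$, so $f_0$ is nonnegative and vanishes exactly on $R$.

\begin{lem}\label{gap}
After shrinking $\cU$, the following hold for small $h$.
\begin{enumerate}
\item[(i)] The functions $f_h$ and $\cL_h$ have the same critical points in $\cU$, and $f_h$ satisfies the Palais-Smale condition on $\overline\cU$.
\item[(ii)] If $h$ is nondegenerate, the critical orbits of $f_h$ are nondegenerate, and the negative space of the Hessian of $f_h$ at $B$ is the representation $\si(B)$.
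\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be flat. Expanding $\cL\ge-\frac M2\|F\|^2$ along an eigenvector of $K_{A,0}$ with eigenvalue $\mu$ gives $\mu\ge-M\mu^2$. So there are no eigenvalues in $(-1/M,0)$. By the Hodge decomposition, for $M\le M'\le4M$,
\begin{equation}\label{estimate}
\|\omega\|_{L^2}\le C\left(\|(1+2M'K_{B,h})\omega\|_{L^2_{-1}}+\|d_B^*\omega\|_{L^2_{-1}}\right)
\end{equation}
when $(B,h)=(A,0)$. Multiplication $L^2_1\times L^2\to L^2_{-1}$ is continuous. So the estimate persists, with a uniform constant, for $B$ near $R$ and small $h$.

The gradient $\omega=\nabla\cL_h(B)$ satisfies $d_B^*\omega=0$ by gauge invariance, and $df_h=(1+2MK_{B,h})\omega$. Thus $\|\nabla\cL_h\|_{L^2}\le C\|df_h\|$. Together with (P), this proves (i).

At a critical point $B$, the normal space to the orbit is $\ker d_B^*$. The Hessian of $f_h$ there is $K+2MK^2$, where $K=K_{B,h}$. By \eqref{estimate}, $K$ has no eigenvalue in $[-1/2M,-1/8M]$. Hence the Hessian is nondegenerate, and its negative space $V_B$ is the sum of the eigenspaces of $K$ for the interval $(-1/8M,0)$.

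The number of eigenvalues of $D_{A,0}$ in a fixed interval is bounded over $R$. So for small $h$ we can choose $\varepsilon\in[1/8M,1/2M]$ such that, along the segment from $(\widehat B,0)$ to $(B,h)$, the number $-\varepsilon$ is never an eigenvalue of $D$ and $\varepsilon^2$ is never an eigenvalue of the Laplacian on 0-forms. Then $-SF(\widehat B,B)$ is the difference of the spectral subspaces of $D$ for $(-\varepsilon,0)$ at the two ends.

At either end, $D$ is the direct sum of $K$ on $\ker d^*$ and an operator whose negative eigenvalues are minus the square roots of the positive eigenvalues of the Laplacian. The first summand contributes $V_B$ at $B$ and nothing at $\widehat B$. The second, together with $H^0$, contributes the spectral subspace of the Laplacian for $[0,\varepsilon^2)$. This is the same representation at both ends. Hence $\si(B)=V_B$.
\end{proof}

\subsection{Proof of Theorem A}
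Put $S_h(c)=\{B\in\cU\mid f_h(B)\le c\}$. By (P), the sets $S_0(c)$, $c>0$, form a neighborhood basis of $R$. By Lemma \ref{gap}, for small $c$ the gradient flow deforms each of them equivariantly onto every smaller one.

The compact real algebraic $G$-set $R$ is a finite $G$-complex. So there is an equivariant retraction $p$ of a neighborhood onto $R$. On a smaller neighborhood, $p$ is equivariantly homotopic to the identity along short geodesics. It follows that $R\subset S_0(c)$ is a $G$-homotopy equivalence for small $c$.

Fix such a small $c$. For sufficiently small $h$, the critical values of $f_h$ lie in $(-c,c)$, and
$$S_0(c)\subset S_h(2c)\subset S_0(3c)\subset S_h(4c).$$
The composite of any two consecutive inclusions is a $G$-homotopy equivalence. Hence so is each inclusion, and so is $R\subset S_h(2c)$. By equivariant Morse theory \cite{W} and Lemma \ref{gap}, if $h$ is nondegenerate then $S_h(2c)$ has the $G$-homotopy type of a complex with one cell $G\times_{G_B}D(\si(B))$ for each critical orbit. Here $G_B$ is the stabilizer and $D$ denotes the unit disk.

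For a finite $G$-complex $S$ with a $G$-map $p\colon S\to R$, define
$$I(S)=\int_{S/G}w\big(U_m,\xi^\phi(p(s))\big)\,de.$$
In the integrand, $G_s=G\cap U_m$, and $p(s)$ is decomposed under $U_m$. We take the integrand to be zero if $G_s$ is not of this form. By Proposition \ref{rho}, it depends only on $H=G_s$ and on the component $Q$ of the fixed set $S^H$ that contains $s$. Let $W$ be the stabilizer of $Q$ in the normalizer of $H$, and let $Q'\subset Q$ consist of the points with larger isotropy group. Then $I(S)$ is a linear combination of the Euler characteristics of the pairs $(Q/W,Q'/W)$. So it is invariant under $G$-homotopy equivalences over $R$, and additive over cells; compare \cite[\S5]{Lu}.

By Lemma \ref{additive}, the cell attached at $B$ contributes $w(U_m,\si(B)+\xi^\phi(\widehat B))$. Therefore
\begin{equation}\label{integral}
\la_N^\phi(Y)=I(S_h(2c))=I(R).
\end{equation}
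The same equality holds for each component of $R$ separately.

The points of $R/G$ are the formal sums of irreducible representations of total rank $N$. All signs $\ep(A)$ are $+1$ by Proposition \ref{rho}. Lemma \ref{integrate} now gives \eqref{main}.

Finally, the polynomial $P_m(n,+)$ takes integer values on nonnegative integer matrices with even diagonal, by Lemma \ref{weights}. Hence it does so on all integer matrices with even diagonal. Proposition \ref{rho} and \eqref{integral} then show that $\tau_N\in\ZZ$. \qed

\section{Seifert fibered homology spheres}\label{s5}

We now make the terms of \eqref{main} explicit for $\Si=\Si(a_1,\dots,a_k)$, and relate the equations to wall-crossing.

\subsection{Orbifold bundles}
Let $\XX$ be the projective line with orbifold points $o_i$ of orders $a_i$. Let $\Omega$ be its cotangent bundle, and put
$$a=a_1\cdots a_k,\qquad \kappa=2-\sum(1-1/a_i).$$
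The Picard group is generated by a line bundle $L$ of degree $1/a$, and $\Si$ is the circle bundle of $L^{-1}$.

The class of a bundle in the lattice $\La=K_0(\XX)$ is determined by its rank $r$, its isotropy representations, and the integer $d=a\deg$. We call $d$ the degree and $d/r$ the slope. Define a rational linear function on $\La$ by
$$J(E)=\sum_i\frac1{a_i}\sum_{1\ne g\in\ZZ/a_i}\frac{\tr(g|E)}{(1-g|\Omega)(1-g|L)},$$
where $g$ acts on the fibers over $o_i$. The Riemann-Roch formula reads
\begin{equation}\label{rr}
\chi(E)=\frac da+\frac{r\kappa}2+J(E)-J(E\otimes L).
\end{equation}
Write $\chi(E,F)=\chi(E^*\otimes F)$. Let $\iota$ be the symmetric function with $\iota(E,F)=-\chi(E,F)$ if $E$ has greater slope than $F$, and $\iota(E,F)=0$ if the slopes agree.

Let $V$ be a flat bundle on $\Si$ on which the fiber acts by a scalar. Extend it over the orbifold disk bundle $\cX$, whose zero section has conormal bundle $L^{1/m}$. There is a unique $t=j/m\in[0,1)$ such that $E=V\otimes L^t$ descends to $\XX$, and $E$ has slope $t$. By the Mehta-Seshadri theorem \cite{MS,FuS}, this identifies the irreducible unitary representations $V=V_E$ of $\pi_1\Si$ with the stable bundles $E$ of slope in $[0,1)$. The identification is a homeomorphism of moduli spaces.

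\begin{prop}\label{formula}
If $E,F$ are stable of ranks $r,s$ and slopes $t,u\in[0,1)$, then
$$\nu(V_E^*\otimes V_F)=\iota(E,F)-\frac{rs}a(t-u)^2+J(E^*\otimes F)+J(F^*\otimes E)-2rsJ(\cO).$$
\end{prop}

\begin{proof}
We first compute $T(V_E)$, without assuming that $V_E$ is irreducible. We use the identity
$$\frac1m\sum_{\be^m=z}\frac{\be^{-j}}{1-\be}=\frac1{1-z}\qquad(0\le j<m).$$
An element of the local group at $o_i$ lying over $g\ne1$ acts on $L^{1/m}$ by some $\be$ with $\be^m=g|L$. Its trace on $V_E$ is $\be^{-j}\tr(g|E)$. So the isolated fixed points contribute $J(E)-rJ(\cO)$. With $c=c_1(L)$, the zero section contributes
$$\frac rm\sum_{\be^m=1,\ \be\neq1}\int_\XX\frac{\be^{-j}-1}{1-\be e^{c/m}}\operatorname{Td}(\XX)
=r\int_\XX\frac{e^{tc}-1}{1-e^c}\operatorname{Td}(\XX)
=-r\Big(\frac{t^2-t}{2a}+\frac{t\kappa}2\Big).$$
Thus $T(V_E)=\widetilde T(E)$, where for any class of positive rank we set
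$$\widetilde T(E)=J(E)-rJ(\cO)-\frac{d^2}{2ar}+\frac d2\Big(\frac1a-\kappa\Big).$$
By \eqref{rr}, $\widetilde T(E\otimes L)=\widetilde T(E)-\chi(E)$.

By symmetry we may assume that $u\ge t$. Then $V_E^*\otimes V_F$ corresponds to $E^*\otimes F$. Its dual corresponds to $F^*\otimes E$ if $u=t$, and to $F^*\otimes E\otimes L$ if $u>t$. In both cases \eqref{nuT} gives $\widetilde T(E^*\otimes F)+\widetilde T(F^*\otimes E)+\iota(E,F)$, which is the stated expression.
\end{proof}

For the normalizations that concern us, $n^\phi$ thus depends only on classes in $\La$. So in \eqref{main} we may let $\ga$ run over the classes of slope in $[0,1)$, with $e_\ga$ the Euler characteristic of the moduli space of stable bundles of class $\ga$.

\subsection{Counting stable bundles}
Place the $o_i$ at rational points, and reduce to a finite field $\mathbb F_q$ of large characteristic. Extend $\chi$ to $\La\oplus\La^*$ by setting $\chi(\ell,\ga)=\ell(\ga)$ and $\chi(\cdot,\ell)=0$ for $\ell\in\La^*$, $\ga\in\La$. For $\al,\be\in\La\oplus\La^*$, define
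$$X^\al*X^\be=q^{-\chi(\be,\al)}X^{\al+\be}.$$
Products written without $*$ are commutative.

To a collection $\mathcal C$ of bundles we attach the series $[\mathcal C]=\sum_{E\in\mathcal C}X^{E}/|\operatorname{Aut}E|$. Coherent sheaves on $\XX$ form a hereditary category. So by Riedtmann's formula (see \cite{R1}), $[\mathcal C]*[\mathcal C']$ counts in the same way the bundles equipped with a subbundle in $\mathcal C$ whose quotient is in $\mathcal C'$.

The direct image of $E$ on $\mathbb P^1$ is its {\em underlying bundle}. Subbundles of $E$ correspond bijectively to subbundles of the underlying bundle. Let $W_j$ be the series of the bundles whose underlying bundle is a sum of copies of $\cO(j)$. The line bundles among them are $\cO(j)(\sum b_io_i)$ with $0\le b_i<a_i$. The sum of their monomials is
$$H_j=X^{\cO(j)}\prod_i\sum_{b=0}^{a_i-1}X^{\si_{ib}},\qquad\si_{ib}=\cO(bo_i)-\cO\in\La.$$
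Filtrations of a rank $r$ bundle counted by $W_j$, with such line bundles as quotients, correspond to complete flags in $\mathbb F_q^r$. Hence
\begin{equation}\label{Wj}
W_j=\sum_{r\ge0}\frac{H_j^{*r}}{(q-1)\cdots(q^r-1)}=\exp_*\sum_{l\ge1}\frac{(-1)^{l-1}H_j^{*l}}{l(q^l-1)}.
\end{equation}

Fix a large $j_0$. Let $\cW$ consist of the bundles whose underlying bundle is a sum of $\cO(j)$ with $|j|\le j_0$. Their classes lie in a monoid $\Gamma$ generated by finitely many classes of rank one. We complete our series with respect to rank. Let $S_t$ be the series of semistable bundles of slope $t$. Let $S_+$ and $S_-$ be the series of bundles in $\cW$ whose Harder-Narasimhan slopes are all $\ge1$, respectively all $<0$. Then
\begin{equation}\label{HN}
W_{j_0}*\cdots*W_{-j_0}=[\cW]=S_+*\Big(\prod_{0\le t<1}S_t\Big)*S_-,
\end{equation}
where the middle factor is a $*$-product in order of decreasing slope.

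The first equality comes from the Harder-Narasimhan filtration of the underlying bundle, and the second from that of $E$. To justify the second, note that $\cW$ is defined by $H^1(E(j_0-1))=0$ and $H^0(E(-j_0-1))=0$. The first condition passes to quotients and extensions, and for large $j_0$ it holds whenever all slopes are $\ge0$. The second passes to subbundles and extensions, and holds whenever all slopes are $<1$.

Let $p_\ga(q)$ be the number of absolutely stable bundles of class $\ga$. We use the formula of \cite{R1,MR},
\begin{equation}\label{inverse}
S_t^{*(-1)}=\exp\sum_{\ga\text{ of slope }t}\ \sum_{l\ge1}\frac{p_\ga(q^l)}{l(1-q^l)}X^{l\ga},
\end{equation}
in which the exponential is commutative. It is proved there for quivers, and the proof carries over as follows. Semistable bundles of slope $t$ form an abelian category of finite length. By M\"obius inversion on lattices of subobjects, the inverse of $S_t$ counts semisimple objects $\bigoplus E^{m_E}$ with the factor $\prod(-1)^{m_E}q_E^{\binom{m_E}2}$, where $q_E=|\operatorname{End}E|$. It therefore equals
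$$\prod_{E\text{ simple}}\ \sum_m\frac{X^{mE}}{(1-q_E)\cdots(1-q_E^m)}=\prod_{E\text{ simple}}\exp\sum_l\frac{X^{lE}}{l(1-q_E^l)}.$$
Simple objects correspond to Galois orbits of absolutely stable bundles, and this gives \eqref{inverse}.

Equations \eqref{Wj}--\eqref{inverse} determine each $p_\ga$ in finitely many steps, as a rational function of $q$. It takes integer values at infinitely many integers, so it is a polynomial. By Katz's theorem on varieties with polynomial point count \cite{Kz}, we have $e_\ga=p_\ga(1)$.

\subsection{The limit $q\to1$}
Now regard $q$ as a variable. Call a series {\em regular} if its coefficients have no pole at $q=1$. The commutator of two regular series is divisible by $q-1$, and the quotient at $q=1$ is the Poisson bracket
$$\{X^\al,X^\be\}=\langle\al,\be\rangle X^{\al+\be},\qquad\langle\al,\be\rangle=\chi(\al,\be)-\chi(\be,\al).$$
So the series $\exp_*(f/(q-1))$, with $f$ regular and supported on $\Gamma\setminus\{0\}$, form a group. It contains $[\cW]$ by \eqref{Wj}. Factorization by slope is unique, and it can be carried out rank by rank within this group. Hence the group contains all the factors in \eqref{HN}.

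By a {\em transformation} we mean a substitution $X^\al\mapsto X^\al u_\al$. The {\em multipliers} $u_\al$ are series supported on $\Gamma$ with constant term 1, and they are multiplicative in $\al$. For $S$ in the above group, the map $f\mapsto S^{*(-1)}*f*S$ becomes $f\mapsto f\circ\Phi(S)$ at $q=1$, for a transformation $\Phi(S)$. We have $\Phi(S*S')=\Phi(S)\circ\Phi(S')$.

Call a transformation {\em rational} if each multiplier is a quotient of two finite sums supported on $\Gamma$ with constant term 1. Composites of rational transformations are rational.

\begin{lem}\label{rational}
The transformation $\Phi=\Phi([\cW])$ and its inverse are rational.
\end{lem}

\begin{proof}
It suffices to treat $W_j$. Write $H=H_j$. By \eqref{Wj}, $\Phi(W_j)^{\pm1}$ is the flow of $\dot f=\{f,H\}/H$ for the time $s=\pm\log(1+H)$. The function $H$ is constant along this flow. Put $z_{ib}=X^{\si_{ib}}/\sum_{b'}X^{\si_{ib'}}$. Then
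$$\frac d{ds}\log X^\al=\langle\al,\cO(j)\rangle+\sum_{i,b}\langle\al,\si_{ib}\rangle z_{ib}.$$
This is an integer combination of the partial sums $c_{ib}=z_{i0}+\dots+z_{ib}$, the last of which is 1.

We have $\langle\cO(bo_i),\cO(b'o_i)\rangle=\sgn(b'-b)$, and $\langle\si_{ib},\si_{i'b'}\rangle=0$ for $i\ne i'$. It follows that
$$\dot z_{ib}=z_{ib}\sum_{b'}\sgn(b'-b)z_{ib'},\qquad \dot c_{ib}=c_{ib}(1-c_{ib}).$$
Solving the second equation gives $\exp\int_0^sc_{ib}=1+c_{ib}(0)(e^s-1)$. At the two times in question this equals $1+c_{ib}H$ and $(1+H-c_{ib}H)/(1+H)$. Since $c_{ib}H$ is a sum of some of the monomials of $H$, the lemma follows.
\end{proof}

For an interval $I\subset[0,1)$, possibly a point, let $\Phi_I$ be the transformation of the ordered product of the $S_t$ with $t\in I$. Let $\ga,\de$ run over the classes with slope in $I$, and define series $y_\ga$ and $Y_I^\ell$ in $X$ by
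\begin{equation}\label{YM}
y_\ga=1-X^\ga\prod_\de y_\de^{\,e_\de\iota(\ga,\de)},\qquad Y_I^\ell=\prod_\de y_\de^{\,e_\de\ell(\de)}\quad(\ell\in\La^*\otimes\QQ).
\end{equation}
For a single slope, the next lemma is a form of Reineke's functional equation \cite{R2}.

\begin{lem}\label{inout}
Put $X_-^\al=X^\al/Y_I^{\chi(\cdot,\al)}$ and $X_+^\al=X^\al/Y_I^{\chi(\al,\cdot)}$. Then $\Phi_I(X_-)=X_+$.
\end{lem}

\begin{proof}
Suppose first that $I=\{t\}$, so that $y_\ga=1-X^\ga$. Let $B$ be the series \eqref{inverse}. Write $q^\ell X$ for the substitution $X^\ga\mapsto q^{\ell(\ga)}X^\ga$. By \eqref{inverse}, $B(q^\ell X)/B(X)$ is regular, with value $Y_I^\ell$ at $q=1$. Now
$$X^\al*B=X^\al B(q^{-\chi(\cdot,\al)}X),\qquad B*X^\al=X^\al B(q^{-\chi(\al,\cdot)}X).$$
So for regular $f$, the commutative quotients $(f*B)/B$ and $(B*f)/B$ take the values $f(X_-)$ and $f(X_+)$ at $q=1$. The series $f'=B*f*S_t$ is regular and satisfies $f'*B=B*f$. Hence $f(\Phi_I(X_-))=f(X_+)$.

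For general $I$, work modulo terms of large rank, so that only finitely many slopes occur. For each such slope $t$, put
$$X_t^\al=X^\al\prod_{\text{slope}(\de)<t}y_\de^{-e_\de\chi(\al,\de)}\prod_{\text{slope}(\de)>t}y_\de^{-e_\de\chi(\de,\al)}.$$
Equation \eqref{YM} says that $y_\ga=1-X_t^\ga$ when $\ga$ has slope $t$. By the first case, $\Phi_{\{t\}}$ takes $(X_t)_-$ to $(X_t)_+$. If $t'$ is the next larger slope, then $(X_t)_+=(X_{t'})_-$. This chain begins at $X_-$ and ends at $X_+$.
\end{proof}

\subsection{Factors of a rational transformation}
Write $X^\al=x^{r(\al)}T^\al$, where $T=(T_1,T_2,\dots)$ corresponds to a basis of $\La\oplus\La^*$. Call a series {\em algebraic} if it is algebraic over $\QQ(x,T)$ as a power series in $x$ and the $T_i-1$. Call a family of series {\em bounded} if there is a single $C$ such that each coefficient of $X^\de$ has modulus at most $C^{r(\de)}$. We apply these words to transformations through their multipliers at the basis vectors.

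Both properties are preserved by composition and inversion of transformations. For the first, this is the implicit function theorem for algebraic power series. For the second, note that $|\de|\le Cr(\de)$ on $\Gamma$. So the coefficients in a fixed point equation for the logarithms of the multipliers are majorized by those of the solution of a scalar equation
\begin{equation}\label{majorant}
v=\Theta(xe^{Cv}),
\end{equation}
with $\Theta$ convergent and $\Theta(0)=0$. This solution converges.

The idea behind the following lemma is due to Kontsevich and Soibelman, who prove the analyticity of such factors and discuss their algebraicity in \cite{KS2}. We give a direct proof of what we need.

\begin{lem}\label{factor}
Let $\ell\in\La^*$. Suppose that $\Phi=\Phi_+\circ\Phi_-$, where the nonconstant monomials in the multipliers of $\Phi_+$ have $\ell\ge0$ and those of $\Phi_-$ have $\ell<0$. Then $\Phi_+$ and $\Phi_-$ are algebraic, as is each $\ell$-homogeneous part of a multiplier of $\Phi_+$. As $\ell$ varies, these factors form a bounded family. The same holds for the conditions $\ell>0$ and $\ell\le0$.
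\end{lem}

\begin{proof}
Let $u_+$ and $u_-$ be the tuples of multipliers of $\Phi_+$ and $\Phi_-^{-1}$. Let $P/Q$ be the tuple of multipliers of $\Phi$, as in Lemma \ref{rational}. Componentwise,
\begin{equation}\label{RH}
u_+=u_-\cdot P(Xu_-)/Q(Xu_-).
\end{equation}
Replace $X$ by $z^\ell X$. Then $u_+$ involves only nonnegative powers of $z$, and $u_--1$ only negative powers. Both $u_\pm$ are congruent to 1 modulo $x$. Equation \eqref{RH} has only one solution with these properties, because it determines the coefficient of $x^j$ in $u_+-u_-$ from lower coefficients.

The series $P(Xu_-)$ and $Q(Xu_-)$ have degree at most $D$ in $z$, for some fixed $D$. By splitting the logarithm, write $Q(Xu_-)=Q_+Q_-$, where $Q_+$ involves nonnegative powers of $z$ and $Q_--1$ negative ones. Then
$$Q_+=Q(Xu_-)/Q_-,\qquad u_+Q_+=u_-P(Xu_-)/Q_-$$
are polynomials in $z$ of degree at most $D$. So $u_+$ is a quotient of two polynomials in $z$, each congruent to 1 modulo $x$. Using $\Phi^{-1}$ in the same way, $u_-$ is a quotient of two such polynomials in $z^{-1}$, and we may take both to equal 1 at $z=\infty$.

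After clearing denominators, \eqref{RH} and these normalizations form a finite system of polynomial equations, with the coefficients of those polynomials as a solution in $\QQ[[x,T-1]]$. Artin's approximation theorem \cite{Ar} says that a polynomial system with a formal power series solution has an algebraic one. By uniqueness, the algebraic solution gives the same $u_\pm$. Setting $z=1$, or expanding at $z=0$, proves the algebraicity statements.

Finally, $v=\log u_-$ satisfies $v=-\Pi\log(P/Q)(Xe^v)$, where $\Pi$ deletes the monomials with $\ell\ge0$. Omitting $\Pi$ and taking absolute values gives a majorant \eqref{majorant} that does not depend on $\ell$. This bounds $u_-$, and \eqref{RH} then bounds $u_+$. For the other pair of conditions, normalize at $z=0$ instead of $z=\infty$.
\end{proof}

\begin{prop}\label{algebraic}
The series $Y_I^\ell$ are algebraic for $I=\{0\}$ and $I=(0,1)$. There is a constant $C$ with $|e_\ga|\le C^{r_\ga}$ for all $\ga$.
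\end{prop}

\begin{proof}
Cutting \eqref{HN} just above or just below a rational slope gives a factorization as in Lemma \ref{factor}. Each $\Phi_I$ is the composite of one such factor with the inverse of another. So $\Phi_{\{0\}}$ and $\Phi_{(0,1)}$ are algebraic, and the $\Phi_{\{t\}}$ form a bounded family.

By Lemma \ref{inout}, the multiplier of $\Phi_I$ at $\ell\in\La^*$, evaluated at $X_-$, is $1/Y_I^\ell$. Thus each $Y_I^\ell$ is algebraic as a function of $X_-$. Hence so is $X^\al=X_-^\al Y_I^{\chi(\cdot,\al)}$. Inverting this transformation proves the first assertion.

The same steps, with $\ell$ the rank, show that the series $\sum_{\text{slope}(\ga)=t}r_\ga e_\ga\log(1-X^\ga)$ form a bounded family. M\"obius inversion gives the second assertion.
\end{proof}

\section{Applications}\label{s6}

\subsection{Algebraicity of the Casson series}
We prove the algebraicity statements in Theorem B. The identification with $\tau_{SU(3)}$ is made in Subsection \ref{examples}.

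Put $I_0=\{0\}$ and $I_1=(0,1)$. The argument applies to any normalization for which $\phi(V_E)+d^2/ar$ is given by one rational linear function on the classes of slope in $I_0$, and by another on those of slope in $I_1$.

By Proposition \ref{formula}, $\nu$ has this property. So does
$$\tfrac12(\rho-h^0)=\nu+\tfrac12(h^1-2h^0+\rk).$$
Indeed, $H^i(\Si;V_E)=H^i(\cX;V_E)$ for $i\le1$. These groups vanish if $E$ has positive slope. If $E$ has slope zero, then $2h^0-h^1=\chi(E)+\chi(E^*)$ by Hodge theory on $\XX$. This also shows that $\frac12(\rho-h^0)$ is a normalization.

For such $\phi$, the quadratic terms in $n^\phi(E,F)$ combine to
$$\frac{rs}a\big(t^2+u^2-(t-u)^2\big)=\frac{2\,d(E)d(F)}a.$$
So there are rational bilinear forms $b_{ij}$ on $\La$ such that, for $\ga$ of slope in $I_i$ and $\de$ of slope in $I_j$,
$$n^\phi(\ga,\de)=\begin{cases}b_{ii}(\ga,\de)+\iota(\ga,\de)&\text{if }i=j,\\ b_{ij}(\ga,\de)&\text{if }i\ne j.\end{cases}$$
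Consequently the solution of \eqref{main} consists of the solutions of \eqref{YM} for $I_0$ and $I_1$, evaluated at points $T_{(0)}$ and $T_{(1)}$ that satisfy
$$T_{(i)}^\al=\prod_{j=0,1}Y_{I_j}^{b_{ij}(\al,\cdot)}(x,T_{(j)})\qquad(\al\in\La).$$
Letting $\al$ run over a basis, we obtain a finite system. Its right sides are algebraic by Proposition \ref{algebraic}, and they equal 1 at $x=0$. By the implicit function theorem, the $T_{(i)}$ are algebraic series in $x$. Hence so is
$$Z^\phi(x)=Y_{I_0}^{\rk}(x,T_{(0)})\,Y_{I_1}^{\rk}(x,T_{(1)}).\qquad\Box$$

\subsection{Growth with the rank}
We now prove Theorem C. Mainiero \cite{Ma} has used algebraicity in a similar way for the asymptotics of quiver invariants.

\medskip\noindent{\it Proof of} (i).
Proposition \ref{formula} gives $|n^0(\ga,\de)|\le Cr_\ga r_\de$. Take absolute values coefficientwise in \eqref{main}. Then $\sum r_\ga|e_\ga|\,|\log y_\ga|$ is majorized by the solution of \eqref{majorant} with
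$$\Theta(x)=-\sum_\ga r_\ga|e_\ga|\log(1-x^{r_\ga}).$$
This series converges near 0 by Proposition \ref{algebraic}, since $\Gamma$ has polynomially many classes of each rank. Hence $\log Z^0$ converges. Now use M\"obius inversion in
\begin{equation}\label{logder}
-x\frac d{dx}\log Z^\phi=\sum_N\Big(\sum_{j|N}j^2\la_j^\phi\Big)x^N.
\end{equation}

\medskip\noindent{\it Proof of} (ii).
For $\phi=\nu$, the series \eqref{logder} is algebraic. Suppose that its radius of convergence $1/\be$ is less than 1. Its coefficients then have asymptotics of the stated form \cite[Theorem VII.8]{FlS}. The terms with $j<N$ are $O(N^C\be^{N/2})$, so $\tau_N$ has such asymptotics too.

Otherwise $Z^\nu$ and $1/Z^\nu$ converge in the unit disk. We use Fatou's theorem \cite{Fa}: an algebraic series with integer coefficients that converges in the unit disk is rational, with poles only at roots of unity. So $Z^\nu$ is a finite product of integer powers of polynomials $1-x^N$, and $\tau_N=0$ for large $N$.

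\medskip\noindent{\it Proof of} (iii).
Let $N\ge2$. After complex conjugation if necessary, the representations in question correspond to bundles of rank $N$ and degree 1. They are all irreducible. By \eqref{integral}, $\vartheta_N=\sum e_\ga$, summed over the classes of rank $N$ and degree 1.

Cut \eqref{HN} between $d>0$ and $d\le0$, and consider the multiplier of $\Phi_+$ at $d\in\La^*$. By Lemma \ref{inout}, its part of degree 1 is $\sum_{d(\ga)=1}e_\ga X^\ga$, apart from terms of rank one. Lemma \ref{factor} now shows that $\sum\vartheta_Nx^N$ is algebraic.

We recall three facts from Atiyah-Bott theory \cite{AB}, in its orbifold form \cite{FuS,Ni}. First, the Harder-Narasimhan stratification is equivariantly perfect. Second, the stratum with quotients $E_1,E_2,\dots$ has complex codimension $-\sum_{i<j}\chi(E_i,E_j)$, a sum of nonnegative terms. Third, in genus zero the classifying space of the gauge group modulo scalars has Poincar\'e series
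$$\prod_{j=2}^N(1-t^{2j})^{-1}(1-t^{2j-2})^{-1}$$
times the Poincar\'e polynomial of a product of flag manifolds.

It follows that our moduli spaces, which are compact and smooth, have no odd rational cohomology. So $e_\ga\ge0$. If $\pi_1\Si$ is finite, then $\vartheta_N=0$ for large $N$.

If $\pi_1\Si$ is infinite, then $\kappa<0$. Let $\ga$ be the class of $L\oplus L^2\oplus\dots\oplus L^{N-1}\oplus L^j$, with $j$ chosen to make the degree 1. The traces $\tr(g|\ga)$ for $g\ne1$ are bounded independently of $N$. Let $E'$ be the maximal destabilizing subbundle of an unstable bundle of class $\ga$, and let $E''$ be the quotient. Denote their ranks by $r'$ and $r''$. By \eqref{rr},
$$\chi(E',E'')\le\frac{\kappa r'r''}2+\operatorname{Re}\sum_i\frac1{a_i}\sum_{g\ne1}\frac{\overline{\tr(g|E')}\,\tr(g|E'')}{1-g|\Omega}.$$
Substitute $\tr(g|E'')=\tr(g|\ga)-\tr(g|E')$, and use $\operatorname{Re}(1-g|\Omega)^{-1}=\frac12$. This bounds the last term above by $Cr'$. In the same way it is at most $Cr''$. Hence there is a constant $0<c<1$ such that, for large $N$, every unstable stratum has complex codimension at least $cN$.

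The Betti numbers of the moduli space therefore agree with those of the classifying space in degrees below $2cN-1$. So $\vartheta_N\ge e_\ga$ is at least the number of partitions of $\lfloor cN\rfloor-1$, which grows faster than any polynomial. By Fatou's theorem, $\sum\vartheta_Nx^N$ cannot converge in the unit disk. \qed

\subsection{Examples}\label{examples}
For any singularity link, $n^\nu(\theta,\cdot)=0$. The first terms of \eqref{main} are then
$$\tau_2=e(R_2^*),\qquad\tau_3=e(R_3^*),\qquad\tau_4=e(R_4^*)-\tfrac12\sum_{r_\ga=r_\de=2}e_\ga e_\de\,n^\nu(\ga,\de).$$

On a Seifert fibered sphere, take $\phi=\frac12(\rho-h^0)$. For $A\in R_2^*$ we have $n^\phi(A,\theta)=-\frac12h^1(A)$, which is constant on components. Also $n^\phi(\theta,\theta)=1$, and $P_3(1,+)=0$, so the trivial $SU(3)$ connection has weight zero. For $N=3$, Definition \ref{casson} is therefore the definition of $\tau_{SU(3)}$ in \cite{BHK1}, read as in Remark \ref{sign}. This completes the proof of Theorem B, and Theorem A gives
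$$\tau_{SU(3)}=e(R_3^*)+\tfrac12\int_{R_2^*}h^1(A)\,de.$$
On a Brieskorn sphere, an isolated irreducible contributes 1, a smooth 2-sphere contributes 2, and an isolated reducible contributes 0. A 2-sphere with one reducible point, at which $h^1=2$, contributes $1+1=2$. This is the main theorem of \cite{BHK2}.

Next let $\Si=\Si(2,3,5)=S^3/\Pi$, where $\Pi\subset SU(2)$ has order 120. Its nontrivial irreducible representations $A_i$ have ranks $2,3,4,5,6,4,2,3$. They are the vertices of the $E_8$ diagram, with Cartan matrix $C$. Equation \eqref{nuT} on the cone gives
$$\nu(V)=\frac1{60}\sum_{1\neq g\in\Pi}\frac{\tr(g|V)-\rk V}{2-\tr g}.$$
The McKay correspondence says that $(2-\tr g)\tr(g|A_i)=\sum_jC_{ij}(\tr(g|A_j)-r_j)$. Orthogonality of characters then gives $n^\nu(A_i,A_j)=2(C^{-1})_{ij}$; compare \cite{KN}. With $Q_i=\prod_jy_j^{-(C^{-1})_{ij}}$, the system \eqref{main} becomes
\begin{equation}\label{E8}
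Q_i^2=x^{r_i}+\prod_{j\sim i}Q_j,\qquad Z^\nu=\frac{1-x}{Q_1},
\end{equation}
where $A_1$ is the defining representation. Table \ref{table} lists the first values.

\begin{table}[ht]
$$\begin{array}{|c||c|c|c|c|c|c|}\hline
N&2&3&4&5&6&7\\ \hline
e(R_N^*)&2&2&2&1&1&0\\ \hline
\tau_N&2&2&-8&-29&27&427\\ \hline
\end{array}$$
\caption{The integer valued $SU(N)$ Casson invariants of $\Si(2,3,5)$.}
\label{table}
\end{table}

Here the second alternative of Theorem C(ii) holds. At a place of the function field generated by $x$ and the $Q_i$, let $v$ denote the order of pole, and put $c=\max v(Q_i)/r_i$. Suppose that $c>\max(0,v(x)/2)$. At a vertex attaining the maximum, \eqref{E8} gives
$$2cr_i=\sum_{j\sim i}v(Q_j)\le c\sum_{j\sim i}r_j\le2cr_i.$$
So the maximum is also attained at the neighbors, and hence at every vertex. But the last inequality is strict for $i=1$. Thus $c\le\max(0,v(x)/2)$. If $Q_1$ were rational, it would therefore be a polynomial of degree at most one, whereas $Q_1=1+4x^2+\cdots$.

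\subsection{Concluding remarks}
The proof of \eqref{integral} used only the local constancy of the weights and the identity of Lemma \ref{additive}. It therefore evaluates the invariants defined by any other weights with these two properties.

Several questions remain open. We expect that the first alternative of Theorem C(ii) occurs only for $S^3$, but we have not proved this. Our proof of algebraicity does not apply to $Z^0$, because the Chern-Simons term $d^2/ar$ is not piecewise linear. Nor do we know whether $Z^\nu$ is algebraic for singularity links that are not Seifert fibered.

\end{document}
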